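# Necessary and sufficient conditions for the equivalence of structured and decorated cospans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courser's thesis and the paper of Baez, Courser and Vasilakopoulou give a sufficient condition for a decorated cospan double category to be equivalent to a structured cospan double category. Baez has asked for necessary and sufficient conditions, in either direction. We give them in both directions, for double categories and for the usual symmetric monoidal double categories. We also characterize structured cospan double categories among all equipments. The known sufficient conditions are not necessary. Moreover, open dynamical systems, the usual example of systems that need decorated cospans, are structured cospans in a category with pushouts but no initial object.

## 1. Introduction

Let $L:A\to X$ be a functor into a category with pushouts. The *structured cospan double category* ${}_L\mathrm{Csp}(X)$ has $A$ as its category of objects and tight arrows, and cospans $La\to x\leftarrow Lb$ as loose arrows [BC, C]. Call it *standard* if $A$ has finite coproducts, $X$ has finite colimits, and $L$ preserves finite coproducts. It is then symmetric monoidal under coproducts.

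Let $A$ have finite colimits, and let $F:(A,+)\to(\mathbf{Cat},\times)$ be a lax monoidal pseudofunctor. The *decorated cospan double category* $F\mathrm{Csp}$ has tight category $A$. Its loose arrows are cospans $a\to m\leftarrow b$ together with an object of $F(m)$ [Fo, C, BCV]. It is symmetric monoidal if $F$ is symmetric. The Grothendieck category $\int F$ is monoidal, with $(m,s)\otimes(n,t)=(m+n,\phi_{m,n}(s,t))$, where $\phi$ is the laxator. Each category $F(m)$ is also monoidal.

### Previous results

The comparison theorem of [C, Theorem 4.3.15], in its published form [BCV], assumes that $F$ is symmetric and *factors through* $\mathbf{Rex}$. This means that each $F(m)$ has finite colimits, its tensor product is the coproduct, and each $F(f)$ preserves finite colimits. The conclusion is that $F\mathrm{Csp}$ is isomorphic, as a symmetric monoidal double category, to a standard ${}_L\mathrm{Csp}(\int F)$.

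In the other direction, the known sufficient condition is that $L$ be a fully faithful functor between finitely cocomplete categories, with a right adjoint that preserves finite colimits. See [BCV] and [C, §4.3], which use work of Cicala and Vasilakopoulou. Patterson [P] showed that standard structured cospans form a cocartesian equipment, which gives a necessary condition in that case.

Baez's 2025 survey poses the general problem [B, Challenge 3.6]:

> Find necessary and sufficient conditions for a structured cospan category to be equivalent to some decorated cospan double category, or vice versa.

I know of no earlier solution.

### New results

Consider the following conditions on a bicategory $\mathcal B$. They apply also to a monoidal category, viewed as a bicategory with one object.

* **(S1)** The hom-categories have pushouts, and each composition functor $\mathcal B(a,b)\times\mathcal B(b,c)\to\mathcal B(a,c)$ preserves pushouts, as a functor on the product category.
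* **(S2)** For each $M:a\to a$ there is at most one 2-cell $1_a\to M$.
* **(S3)** Every 1-cell underlies an invertible bimodule between two monads.

A bimodule is *invertible* if it is an equivalence in the bicategory of monads and bimodules. That bicategory exists by (S1).

**Theorem A.** An equipment is equivalent to a structured cospan double category if and only if its loose bicategory satisfies (S1)–(S3).

**Theorem B.** $F\mathrm{Csp}$ is equivalent to a structured cospan double category if and only if the monoidal category $\int F$ satisfies (S1)–(S3).

If $A$ has an initial object $0$, let $X_L\subseteq X$ be the full subcategory of objects that receive a map from $L0$. For $l:La\to x$, write $l_0:L0\to x$ for its restriction along $0\to a$.

**Theorem C.** Let $X$ have pushouts and let $L:A\to X$ be any functor. Then ${}_L\mathrm{Csp}(X)$ is equivalent to a decorated cospan double category if and only if $A$ has finite colimits and there are a functor $R:X_L\to A$ and a natural isomorphism $\eta:1\to RL$ such that:

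* **(R1)** for all $a\in A$ and $x\in X_L$, the following map is bijective:
$$X(La,x)\to X(L0,x)\times A(a,Rx),\qquad l\mapsto(l_0,\ Rl\circ\eta_a);$$
* **(R2)** $R$ preserves pushouts of spans of the form $x\leftarrow La\to y$.

**Theorem D.**

(a) For symmetric $F$, the double category $F\mathrm{Csp}$ is equivalent to a standard structured cospan double category if and only if $\int F$ has pushouts and its monoidal structure is cocartesian.

(b) A standard ${}_L\mathrm{Csp}(X)$ is equivalent to some $F\mathrm{Csp}$ if and only if $L$ is fully faithful and has a right adjoint satisfying (R2). In that case $F$ can be taken symmetric.

Both statements remain true with "equivalent" replaced by "equivalent as symmetric monoidal double categories".

The equivalences in these theorems are arbitrary. They need not arise from a Grothendieck construction or respect any chosen presentation. Section 7 derives three consequences.

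1. Factoring through $\mathbf{Rex}$ is not necessary, even for $A=\mathrm{FinSet}$ and even if one is allowed to change $F$.
2. For set-valued $F$, which is Fong's original setting, $F\mathrm{Csp}$ is structured exactly when every monoid $F(m)$ is a group.
3. Open dynamical systems form a structured cospan double category, compatibly with the symmetric monoidal structure, but not a standard one.

Whole bicategories of spans have been characterized in [CKS, LWW, W]. From that work I take the ideas of recovering a category from left adjoints and of representing objects by comonads (here, monads). Theorem A concerns arbitrary full sub-bicategories, in which the apexes need not be present as objects.

## 2. Conventions and standard facts

Double categories and double functors are pseudo. We enlarge the universe when needed. Composition of 1-cells is written by juxtaposition in diagrammatic order, and associators are suppressed. The symbol $\circ$ has its usual order.

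A left adjoint $f:a\to b$ has a right adjoint $f^*$, a unit $\eta:1_a\to ff^*$ and a counit $\varepsilon:f^*f\to1_b$. Transposition gives bijections
$$(f^*M\to N)\leftrightarrow(M\to fN),\qquad (Mf\to N)\leftrightarrow(M\to Nf^*).$$

**Equipments** [S]. In an equipment each tight arrow $f$ has a companion $f_*$, which is a left adjoint in the loose bicategory, and $f\mapsto f_*$ is a pseudofunctor. Cells $M\to N$ with tight sides $f,g$ correspond to 2-cells $Mg_*\to f_*N$. Both compositions of cells correspond to pasting.

An equivalence of equipments induces a biequivalence of loose bicategories. A double functor between equipments that is the identity on the tight category $A$ is an equivalence exactly when it is an equivalence on each loose hom-category. It then has a pseudo-inverse of the same kind, and we call it an equivalence *over $A$*. Any equivalence of equipments $\Phi:\mathbb D\to{}_L\mathrm{Csp}(X)$ gives an equivalence $\mathbb D\to{}_{L\Phi_0}\mathrm{Csp}(X)$ over $\mathbb D_0$.

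**Bimodules** (see [CKW, S]). Suppose the hom-categories of $\mathcal B$ have reflexive coequalizers, preserved by composition on each side. Then monads, bimodules and equivariant 2-cells form a bicategory $\mathrm{Mod}(\mathcal B)$. Its composite $M\otimes_QN$ is the coequalizer of $MQN\rightrightarrows MN$. It contains $\mathcal B$ as the full sub-bicategory on the identity monads.

A morphism $p:P\to P'$ of monads on one object gives an adjunction $p_*\dashv p^*$ in $\mathrm{Mod}(\mathcal B)$, whose unit is $p$. Composing with $p_*$ on the left, or with $p^*$ on the right, restricts an action along $p$.

**The universal property of cospans** (the dual of the theorem for spans in [H, DPP]). Let $X$ have pushouts, and let $X\to\mathcal K$ be a pseudofunctor sending every morphism to a left adjoint. Suppose that for each pushout square $fh=gk$ the mate $f^*g\to hk^*$ is invertible. Then there is a pseudofunctor $\mathrm{Csp}(X)\to\mathcal K$ sending a cospan $(f,g)$ to $fg^*$. It sends a map of cospans $h:(f,g)\to(f',g')$ to
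$$fg^*\xrightarrow{f\eta g^*}fhh^*g^*\cong f'g'^*. \tag{1}$$

**Decorated cospans** [MV, BCV]. Lax monoidal pseudofunctors $F$ correspond to monoidal opfibrations $U:Z=\int F\to A$. These are strict monoidal opfibrations for which $\otimes$ preserves cocartesian arrows. The same holds in the symmetric case. In these terms $F\mathrm{Csp}$ is described as follows.

* A loose arrow is an object $z\in Z$ with a cospan $a\to Uz\leftarrow b$.
* A cell with given tight sides is a morphism of $Z$ whose image under $U$ commutes with the legs.
* A loose composite is the target of a cocartesian arrow $q:z\otimes z'\to z\odot z'$ over $Uz+Uz'\to Uz+_bUz'$.
* The loose identity on $a$ is the target of a cocartesian arrow $I\to Ja$ over $0\to a$, with identity legs. These arrows define a functor $J:A\to I/Z$ with $UJ=1$.
* Loose composites of cells, associators and unitors are induced from those of $Z$ through these cocartesian arrows.

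Both $F\mathrm{Csp}$ and ${}_L\mathrm{Csp}(X)$ are equipments. Restriction is precomposition of the legs. So a cell is cartesian exactly when its component in $Z$, respectively $X$, is invertible.

## 3. Proof of Theorem A

### 3.1 Necessity

It suffices to check (S1)–(S3) for a full sub-bicategory of $\mathrm{Csp}(X)$. Pushouts of cospans are computed on apexes. Composition preserves them because pushouts commute with pushouts, so (S1) holds. A map out of an identity cospan must equal both legs of its target, so (S2) holds.

Let $M=(i,o)$ be a cospan with apex $x$. Put $P=(i,i)$, $Q=(o,o)$ and $N=(o,i)$. The fold maps make $P$ and $Q$ monads, $M$ a $P$–$Q$-bimodule, and $N$ a $Q$–$P$-bimodule.

A map out of the apex of $MN$ is a compatible pair $(h,k)$ of maps out of $x$. Its two restrictions to $MQN$ are $(h,h,k)$ and $(h,k,k)$, which agree exactly when $h=k$. So the fold map gives an isomorphism of bimodules $M\otimes_QN\cong P$. Similarly $N\otimes_PM\cong Q$. This proves (S3).

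### 3.2 Consequences of (S1) and (S2)

Assume (S1). Composition with a fixed 1-cell preserves pushouts. Also, for any 2-cells $M\to M'$ and $N\to N'$, the *exchange square*
$$\begin{array}{ccc}MN&\to&M'N\\ \downarrow&&\downarrow\\ MN'&\to&M'N'\end{array}$$
is a pushout, because it is the image of a pushout in the product category. The coequalizer of a reflexive pair is the pushout of that pair, so $\mathrm{Mod}(\mathcal B)$ exists.

Call $M:a\to b$ *étale* if, for every $N:b\to c$, composition with $M$ is an equivalence of coslice categories
$$N/\mathcal B(b,c)\to MN/\mathcal B(a,c).$$
By two-out-of-three for equivalences, if $M$ and $MM'$ are étale then so is $M'$. We call this *cancellation*.

**Lemma 1.** In a bicategory satisfying (S1) and (S2):

(a) there is at most one 2-cell between two given left adjoints, and any such 2-cell is invertible;

(b) every left adjoint is étale;

(c) if $f$ is a left adjoint and $f^*$ is étale, then the unit $1\to ff^*$ is invertible.

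*Proof.* (a) The 2-cells $f\to g$ correspond to 2-cells $1\to gf^*$, so (S2) gives uniqueness. Given $\alpha:f\to g$, its mate $\alpha^*:g^*\to f^*$ satisfies
$$\varepsilon_f\circ(\alpha^*f)=\varepsilon_g\circ(g^*\alpha).$$
The exchange square for $\alpha^*$ and $\alpha$ therefore gives a 2-cell $f^*g\to1$, and hence a 2-cell $g\to f$. By uniqueness it is inverse to $\alpha$.

(b) The functor $N/\mathcal B(b,c)\to fN/\mathcal B(a,c)$ has a left adjoint. It sends $\beta:fN\to M$ to
$$N\to N_\beta:=N+_{f^*fN}f^*M.$$
The counit at $\gamma:N\to N'$ is the map $N+_{f^*fN}f^*fN'\to N'$. It is invertible by the exchange square for $\varepsilon$ and $\gamma$. The unit at $\beta$ is the bottom row of
$$\begin{array}{ccccc}fN&\to&ff^*fN&\to&fN\\ \downarrow&&\downarrow&&\downarrow\\ M&\to&ff^*M&\to&fN_\beta.\end{array}$$
The left square is an exchange square, and the right square is $f$ composed with a pushout. So the rectangle is a pushout. Its top row is the identity by a triangle identity, so its bottom row is invertible.

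(c) Let $f:a\to b$. Composition with $f^*$ gives a functor $1_a/\mathcal B(a,a)\to f^*/\mathcal B(b,a)$. Its right adjoint sends $f^*\to M$ to $1_a\to ff^*\to fM$. The unit of this adjunction at the initial object is $\eta$. If the functor is an equivalence, this unit is invertible. ∎

**Lemma 2.** Let $\mathcal B$ satisfy (S1) and (S2), and put $\mathcal K=\mathrm{Mod}(\mathcal B)$.

(a) A 1-cell $P:a\to a$ that admits a 2-cell $u:1\to P$ has a unique monad structure. Every 2-cell between monads is a monad morphism.

(b) Left $P$-actions on $M$ are exactly the retractions of $uM:M\to PM$, and similarly on the right. Every left action commutes with every right action.

(c) Each forgetful functor $\mathcal K(P,Q)\to\mathcal B(a,b)$ is a discrete opfibration. It therefore induces isomorphisms of coslices and creates pushouts.

(d) $\mathcal K$ satisfies (S1) and (S2).

*Proof.* (a) By the exchange squares, the monoidal category $1_a/\mathcal B(a,a)$ is cocartesian. So each of its objects is uniquely a monoid, and each of its morphisms is a homomorphism. By (S2) it is a full subcategory of $\mathcal B(a,a)$.

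(b) Let $\lambda:PM\to M$ be a retraction of $uM$. By an exchange square, $PuM$ and $uPM$ are jointly epic into $PPM$. Both sides of the associative law restrict to $\lambda$ along each of them, so $\lambda$ is an action.

Now let $\rho:MQ\to M$ be a right action. The maps $PM\to PMQ\leftarrow MQ$ are jointly epic. Both $\lambda\circ P\rho$ and $\rho\circ\lambda Q$ restrict along them to $\lambda$ and $\rho$, so they are equal.

(c) Given $\alpha:M\to N$, the exchange square gives $PN=PM+_MN$. So for each action $\lambda$ on $M$ there is exactly one retraction $\lambda'$ of $uN$ with $\lambda'\circ P\alpha=\alpha\circ\lambda$. The same holds on the right. Now use (b).

(d) The 1-cell $M\otimes_QN$ is the pushout of $MN\leftarrow MQN\to MN$. Each term preserves pushouts as a functor of $(M,N)$, so (S1) follows from (c). A bimodule map $P\to M$ is determined by its composite with $u:1\to P$, so (S2) follows. ∎

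### 3.3 Reconstructing the category of apexes

For the rest of this section, $\mathcal B$ satisfies (S1)–(S3) and $\mathcal K=\mathrm{Mod}(\mathcal B)$. By Lemma 2(d), Lemma 1 applies to $\mathcal K$.

**Lemma 3.** Every 1-cell of $\mathcal K$ is isomorphic to a composite $f\otimes q^*$, where $f$ is a left adjoint and $q$ is a monad morphism. A 1-cell of $\mathcal K$ is étale if and only if it is a left adjoint.

*Proof.* Let $M:a\to b$ be a $P$–$Q$-bimodule with left action $\lambda$. By (S3) the same 1-cell of $\mathcal B$ underlies an invertible $P'$–$Q'$-bimodule $E$, with left action $\lambda'$. Write $u,u'$ for the units of $P,P'$. Lemma 2(c) gives an equivalence
$$\Theta:\ P'/\mathcal B(a,a)\cong P'/\mathcal K(P',P')\xrightarrow{\ -\otimes_{P'}E\ }E/\mathcal K(P',Q')\cong M/\mathcal B(a,b).$$

The 2-cell $uP':P'\to PP'$ is equivariant for the free right $P'$-action on $PP'$. So that action is the one supplied by Lemma 2(c). Hence $\Theta$ sends this object to $uM:M\to PM$. It sends the initial object to $1_M$.

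Since $\Theta$ is full, the retraction $\lambda$ equals $\Theta(r)$ for some retraction $r:PP'\to P'$. Explicitly, $\lambda$ is the composite
$$PM\xrightarrow{Pu'M}PP'M\xrightarrow{rM}P'M\xrightarrow{\lambda'}M.$$
Thus $\lambda$ is the restriction of $\lambda'$ along the monad morphism $p=r\circ Pu':P\to P'$. Symmetrically, the right action of $M$ is the restriction of that of $E$ along some $q:Q\to Q'$. Therefore $M\cong f\otimes q^*$, where $f=p_*\otimes E$ is a left adjoint.

Suppose $M$ is étale. Since $f$ is étale, so is $q^*$, by cancellation. By Lemma 1(c) the unit of $q_*\dashv q^*$, which is $q$, is invertible. So $q^*$ is an equivalence and $M$ is a left adjoint. The converse is Lemma 1(b). ∎

**Proposition 4.** Let $X$ be the category whose objects are those of $\mathcal K$ and whose morphisms are the isomorphism classes of left adjoints. Then $X$ has pushouts, and there is a biequivalence $\Psi:\mathrm{Csp}(X)\to\mathcal K$ that is the identity on objects and sends $(f,g)$ to $fg^*$.

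*Proof.* In this proof juxtaposition denotes composition in $\mathcal K$. Choosing representatives gives a pseudofunctor $X\to\mathcal K$. Its coherence is automatic by Lemma 1(a).

*Step 1: formula (1) is a bijection.* Take cospans in $X$
$$P\xrightarrow{f}T\xleftarrow{g}Q,\qquad P\xrightarrow{f'}T'\xleftarrow{g'}Q.$$
We claim that (1) is a bijection from maps of cospans to 2-cells $fg^*\to f'g'^*$.

A map of cospans is the class of a left adjoint $h:T\to T'$ for which there are isomorphisms $\sigma:fh\to f'$ and $\tau:g'\to gh$. These isomorphisms are unique. Let $\gamma:g^*g'\to h$ be the transpose of $\tau$. By the triangle identity for $h$, the transpose of (1) is
$$fg^*g'\xrightarrow{f\gamma}fh\xrightarrow{\sigma}f'. \tag{2}$$

Conversely, $f$ is étale. So every 2-cell $fg^*g'\to f'$ has the form (2) for some 1-cell $h$, some $\gamma$ and some invertible $\sigma$, and it determines $h$ up to isomorphism. This proves injectivity. Since $f$ and $fh\cong f'$ are étale, so is $h$. Hence $h$ is a left adjoint by Lemma 3. The transpose $g'\to gh$ of $\gamma$ is then invertible by Lemma 1(a). So $h$ is a map of cospans, which proves surjectivity.

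*Step 2: pushouts.* Given a span $T\xleftarrow{f}P\xrightarrow{g}T'$ in $X$, use Lemma 3 to write $f^*g\cong hk^*$ with $h,k$ left adjoints. For any cospan $(h',k')$ from $T$ to $T'$, Step 1 and transposition give bijections
$$\{\text{maps }(h,k)\to(h',k')\}\cong\{f^*g\to h'k'^*\}\cong\{gk'\to fh'\}.$$
By Lemma 1(a), the last set has one element if $gk'=fh'$ in $X$, and is empty otherwise.

The identity map of $(h,k)$ shows that $gk=fh$ in $X$. The bijections then say that $(h,k)$ is a pushout of $(f,g)$. They also show that there is just one 2-cell $f^*g\to hk^*$. So the mate of the pushout square is the isomorphism we started with. Any other pushout of $(f,g)$ is isomorphic to this one, and so also has an invertible mate.

*Step 3.* The universal property of cospans now gives $\Psi$. It is locally fully faithful by Step 1 and locally essentially surjective by Lemma 3. ∎

### 3.4 Sufficiency

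Let $\mathbb D$ be an equipment with tight category $A$ and loose bicategory $\mathcal B$ satisfying (S1)–(S3). Take $X$ from Proposition 4. Define $L:A\to X$ by sending $a$ to the identity monad on $a$, and $f$ to the class of its companion $f_*$.

Then $\Psi$ restricts to a biequivalence from the loose bicategory of ${}_L\mathrm{Csp}(X)$ to $\mathcal B$. It is the identity on objects, and it takes the companion $(Lf,1)$ of $f$ to a 1-cell isomorphic to $f_*$. By Lemma 1(a) these isomorphisms are unique, and they commute with the composition and unit constraints for companions.

In both equipments, cells are 2-cells $Mg_*\to f_*N$, composed by pasting. So $\Psi$ extends to an equivalence ${}_L\mathrm{Csp}(X)\to\mathbb D$ over $A$. This proves Theorem A. ∎

## 4. Both kinds of cospan are bimodules

Let $Z$ be a monoidal category satisfying (S1) and (S2), and let $J:A\to I/Z$ be a functor. By Lemma 2(a), $J$ takes values in monoids. Let $\mathrm{Mod}_J(Z)$ be the double category with tight category $A$ in which:

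* the loose arrows $a\to b$ are the $Ja$–$Jb$-bimodules;
* the cells with sides $f,g$ are the morphisms that are equivariant along $Jf$ and $Jg$.

**Lemma 5.** Suppose $Z=\int F$ satisfies (S1) and (S2), and let $J$ be as in Section 2. Then $F\mathrm{Csp}\simeq\mathrm{Mod}_J(Z)$ over $A$.

*Proof.* For $z\in Z$, the arrow $u\otimes z:z\to Ja\otimes z$ is cocartesian over $Uz\to a+Uz$. So its retractions correspond to maps $i:a\to Uz$, the retraction lying over $[i,1]$. By Lemma 2(b), left actions are thus the same as left legs. Likewise right actions are the same as right legs.

Let $h:z\to z'$ and $f:a\to a'$, and let $\lambda,\lambda'$ be the actions corresponding to legs $i,i'$. The maps $h\circ\lambda$ and $\lambda'\circ(Jf\otimes h)$ agree after precomposition with the cocartesian arrow $u\otimes z$. So they are equal exactly when their images under $U$ are equal, that is, when $Uh\circ i=i'\circ f$. The same holds on the right. This identifies the cells of the two double categories.

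For composable $z,z'$, the pair
$$z\otimes Jb\otimes z'\rightrightarrows z\otimes z'$$
has a common cocartesian section. Hence $k:z\otimes z'\to w$ coequalizes the pair exactly when $Uk$ coequalizes its image under $U$. This says that $Uk$ factors, necessarily uniquely, through $Uz+_bUz'$. Therefore the cocartesian arrow $q:z\otimes z'\to z\odot z'$ is the coequalizer. It is equivariant for the outer actions by the preceding paragraph. So $z\odot z'\cong z\otimes_{Jb}z'$.

The multiplication of $Ja$ lies over the fold map, so the loose identity corresponds to the regular bimodule. Finally, in both double categories, loose composites of cells, associators and unitors are induced from those of $Z$ through the arrows $q$ and $u$. So they agree. ∎

**Proof of Theorem B.** The loose hom-category $F\mathrm{Csp}(0,0)$ is $\int F$. This identification is monoidal, because $q$ is invertible when the middle foot is $0$.

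If $F\mathrm{Csp}$ is equivalent to a structured cospan double category, then $\int F$ is monoidally equivalent to the category of cospans from some object to itself. It satisfies (S1)–(S3) by §3.1.

Conversely, suppose $\int F$ satisfies (S1)–(S3). By Lemma 5 and Proposition 4, the loose bicategory of $F\mathrm{Csp}$ is biequivalent to a full sub-bicategory of some $\mathrm{Csp}(X)$. It satisfies (S1)–(S3) by §3.1, and Theorem A applies. ∎

For an object $e$ of a category $X$ with pushouts, let $\mathrm{End}(e)$ be the monoidal category of cospans from $e$ to $e$. Write its objects as $(x,i,o)$ with $i,o:e\to x$. It satisfies (S1)–(S3) by §3.1.

**Lemma 6.** Let $L:A\to X$, where $A$ has an initial object and $X$ has pushouts. Put $e=L0$ and $Ja=(La,L!,L!)$, where $!:0\to a$. Then ${}_L\mathrm{Csp}(X)\simeq\mathrm{Mod}_J(\mathrm{End}(e))$ over $A$.

*Proof.* A left $Ja$-action on $(x,i,o)$ is a retraction of $x\to La+_ex$. This is the same as a map $l:La\to x$ with $l_0=i$. Right actions are described in the same way. So bimodules are structured cospans, and equivariance is commutation with the legs.

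The coequalizer of $x+_eLb+_ey\rightrightarrows x+_ey$ is $x+_{Lb}y$, and the regular bimodule is the identity cospan. The remaining structure agrees by the universal property of pushouts. ∎

## 5. Proof of Theorem C

### 5.1 Sufficiency

Assume $R$ and $\eta$ are given, and write $\bar l=Rl\circ\eta_a$ for $l:La\to x$. Put $e=L0$ and $Z=\mathrm{End}(e)$. Define $U:Z\to A$ by $U(x,i,o)=Rx$. Since $Re\cong0$, condition (R2) shows that the canonical map
$$Rx+Ry\to R(x+_ey)$$
is invertible. These maps make $U$ strong monoidal.

The forgetful functor $Z\to X_L$ is a discrete opfibration. So an arrow of $Z$ is $U$-cocartesian exactly when its underlying arrow $c:x\to x'$ is $R$-cocartesian. The latter means that, for each $k:x\to w$, the functor $R$ gives a bijection from extensions of $k$ along $c$ to extensions of $Rk$ along $Rc$.

*Cocartesian lifts.* Given $(x,i,o)$ and $f:Rx\to b$, use (R1) to find $d:LRx\to x$ with $d_0=i$ and $\bar d=1$. Form the pushout
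$$c:x\to x'=x+_{LRx}Lb$$
of $Lf$ along $d$. Since $Rd$ is invertible, (R2) gives an isomorphism $Rx'\cong b$ that identifies $Rc$ with $f$.

Extensions of $k:x\to w$ along $c$ correspond to maps $l:Lb\to w$ with $l\circ Lf=k\circ d$. By (R1), this equation says that
$$l_0=k\circ i\quad\text{and}\quad\bar l\circ f=Rk.$$
By (R1) again, such maps $l$ correspond to extensions of $Rk$ along $f$. So $c$ is cocartesian.

*Tensor products.* Let $c:x\to x'$ underlie a cocartesian arrow of $Z$. Extensions of $[k,k']:x+_ey\to w$ to $x'+_ey$ correspond to extensions of $k$ along $c$. These correspond to extensions of $Rk$ along $Rc$, and hence to extensions of $[Rk,Rk']$ along $Rc+1$. So $c\otimes1$ is cocartesian. The same holds for $1\otimes c$. Cocartesian arrows compose, so $\otimes$ preserves them.

*Conclusion.* Replace $Z$ by the monoidally equivalent category of triples $(z,m,Uz\cong m)$, whose tensor product has components $z\otimes z'$ and $m+m'$. The projection to $m$ is strict monoidal and has cocartesian lifts on the nose. It is therefore a monoidal opfibration, and it corresponds to a lax monoidal pseudofunctor $F$.

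Condition (R1) says that $I\to(La,L!,L!)$ is cocartesian over $0\to a$. So the functors $J$ of Lemmas 5 and 6 agree up to natural isomorphism. Those lemmas give
$$F\mathrm{Csp}\simeq\mathrm{Mod}_J(Z)\simeq{}_L\mathrm{Csp}(X).$$

### 5.2 Necessity

The stated conditions are unchanged when $L$ is precomposed with an equivalence. By Section 2, we may therefore assume that $A$ has finite colimits and that $\Phi:{}_L\mathrm{Csp}(X)\to F\mathrm{Csp}$ is an equivalence over $A$. Let
$$\Pi:{}_L\mathrm{Csp}(X)\to\mathrm{Csp}(A)$$
be $\Phi$ followed by the double functor that forgets decorations. We show that $\Pi$ is induced by a functor $R$.

For $l:La\to x$ and $r:Lb\to x$, let $|l,r|$ denote the apex of $\Pi(l,r)$. The identity of $x$ is a cartesian cell $(l_0,r_0)\to(l,r)$. Since $\Phi$ preserves cartesian cells, this identifies $|l,r|$ with $|l_0,r_0|$.

That cell factors through $(l,r_0)$ and through $(l_0,r)$. So the left leg of $\Pi(l,r)$ depends only on $l$ and $r_0$, and the right leg depends only on $l_0$ and $r$. For fixed $i,o:L0\to x$, the legs thus give maps
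$$\lambda_{i,o}:\{l:La\to x\mid l_0=i\}\to A(a,|i,o|),$$
$$\rho_{i,o}:\{r:La\to x\mid r_0=o\}\to A(a,|i,o|).$$
Applying $\Pi$ to the evident cells shows that these are natural in $a$ and in $(x,i,o)$.

*Step 1: $\lambda_{i,o}$ and $\rho_{i,o}$ are bijective.* For a loose arrow $M:0\to0$, consider cartesian cells $M\to N$ with $N:a\to0$, up to compatible globular isomorphism of $N$. For $M=(i,o)$, the classes correspond to the maps $l:La\to x$ with $l_0=i$. For $\Phi M$, they correspond to the maps $a\to|i,o|$. The equivalence $\Phi$ gives a bijection between the two sets of classes, and this bijection is $\lambda_{i,o}$. The argument for $\rho_{i,o}$ is the same.

*Step 2: an equivalence relation.* For $l,r:La\to x$, write $l\sim r$ if the two legs of $\Pi(l,r)$ are equal. By Step 1, for each $l$ and each $o:L0\to x$ there is exactly one $r$ with $r_0=o$ and $l\sim r$.

Cospans with equal legs include the identities and are closed under composition. The target of a globular cell out of such a cospan also has equal legs. So the cell $l:(1,1)\to(l,l)$ shows that $\sim$ is reflexive. The fold cell $(l,r)(r,s)\to(l,s)$ shows that it is transitive.

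For symmetry, suppose $l\sim r$. Choose $l'$ with $l'_0=l_0$ and $r\sim l'$. Then $l\sim l'$ and $l\sim l$, so $l'=l$ by uniqueness. Hence $r\sim l$.

Thus $\sim$ is an equivalence relation, and each class meets each fibre of $l\mapsto l_0$ exactly once. By the naturality of $\lambda$ and $\rho$, the relation is preserved by precomposition with maps $Lf$ and by postcomposition with maps of $X$.

*Step 3: the functor $R$.* For $x\in X_L$, the presheaf $a\mapsto X(La,x)/{\sim}$ is represented by $|i,i|$, for any choice of $i:L0\to x$. The Yoneda lemma gives a functor $R:X_L\to A$ and bijections
$$X(La,x)/{\sim}\ \cong A(a,Rx),\qquad[l]\mapsto\bar l,$$
natural in $a$ and $x$. Put $\eta_a=\overline{1_{La}}$. Then $\eta$ is natural and $\bar l=Rl\circ\eta_a$. Step 2 gives (R1).

*Step 4: $\eta$ is invertible and (R2) holds.* By (R1), Step 1 and the Yoneda lemma, there is a unique isomorphism $\kappa:Rx\to|i,o|$ such that
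$$\kappa\circ\bar l=\lambda_{i,o}(l)\quad\text{whenever }l_0=i.$$
It is natural in $(x,i,o)$. If $r_0=o$, choose $l\sim r$ with $l_0=i$. Then
$$\kappa\circ\bar r=\kappa\circ\bar l=\lambda_{i,o}(l)=\rho_{i,o}(r).$$
So $\kappa$ identifies each $\Pi(l,r)$ with the cospan $(\bar l,\bar r)$.

In particular, $(\eta_a,\eta_a)\cong\Pi(1,1)$ is isomorphic to an identity cospan. So $\eta_a$ is invertible.

Finally, take a span $x\xleftarrow{r}Lb\xrightarrow{l'}y$, with pushout injections $j,k$. Choose $l:LRx\to x$ and $r':LRy\to y$ with $\bar l=1$ and $\overline{r'}=1$. The composition constraint of $\Pi$ at $(l,r)$ and $(l',r')$ gives an isomorphism
$$Rx+_bRy\to R(x+_{Lb}y)$$
that commutes with the outer legs. The outer legs of the source are the pushout injections. Those of the target are $\overline{j\circ l}=Rj$ and $\overline{k\circ r'}=Rk$. So this isomorphism is the canonical comparison map. Since $\eta_b$ is invertible, (R2) follows. This proves Theorem C. ∎

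## 6. Proof of Theorem D

Call a symmetric monoidal double category $\mathbb D$ *cocartesian* if its tight category $\mathbb D_0$ and its category $\mathbb D_1$ of loose arrows and cells are cocartesian monoidal. Standard structured cospan double categories are cocartesian [P]. So is $F\mathrm{Csp}$ when $\int F$ is cocartesian monoidal, since its tensor product is computed componentwise in $A$ and $\int F$.

**Lemma 7.** Every equivalence of double categories between cocartesian symmetric monoidal double categories is a symmetric monoidal equivalence.

*Proof.* A functor between cocartesian monoidal categories has at most one strong monoidal structure. It has one, which is symmetric, exactly when it preserves finite coproducts. Every natural transformation between such functors is monoidal.

Apply these facts to $\mathbb D_0$, $\mathbb D_1$ and $\mathbb D_1\times_{\mathbb D_0}\mathbb D_1$. The two components of the equivalence preserve finite coproducts. So they are symmetric monoidal, compatibly with source and target, and the composition and unit constraints are monoidal transformations. The same reasoning applies to the pseudo-inverse and to the unit and counit of the equivalence. ∎

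**Proof of Theorem D.** (a) Suppose $F\mathrm{Csp}$ is equivalent to a standard ${}_L\mathrm{Csp}(X)$. Comparing loose hom-categories at the initial object gives monoidal equivalences
$$\textstyle\int F\simeq\mathrm{End}(L0)\simeq(X,+).$$
So the conditions are necessary.

Conversely, let $Z=\int F$ be cocartesian monoidal with pushouts. Then $Z$ has finite colimits. Since $I$ is initial and $I\to Ja$ is cocartesian, we have $Z(Ja,z)\cong A(a,Uz)$. Thus $J:A\to Z$ is a left adjoint, and ${}_J\mathrm{Csp}(Z)$ is standard. Also $Z\simeq\mathrm{End}(I)$ monoidally, so $Z$ satisfies (S1) and (S2). Lemmas 5 and 6 give $F\mathrm{Csp}\simeq{}_J\mathrm{Csp}(Z)$. This equivalence is symmetric monoidal by Lemma 7.

(b) Here $L0$ is initial, so $X_L=X$. Condition (R1) says that $L\dashv R$ with unit $\eta$, and $\eta$ is invertible exactly when $L$ is fully faithful. In that case $A$ is equivalent to a coreflective subcategory of $X$, so it has finite colimits. Theorem C now gives the criterion.

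The monoidal opfibration constructed in §5.1 has total category equivalent to $(X,+)$. It is therefore symmetric, and Lemma 7 applies. ∎

## 7. Consequences

### 7.1 The known sufficient conditions are not necessary

**Proposition 8.** Let $X$ be the category of finite sets with an involution, and let $L:\mathrm{FinSet}\to X$ give each set the trivial involution. Then ${}_L\mathrm{Csp}(X)$ is standard, and it is symmetric monoidally equivalent to a decorated cospan double category. It is not equivalent to $F\mathrm{Csp}$ for any $F$ that factors through $\mathbf{Rex}$.

*Proof.* The functor $L$ is fully faithful, and its right adjoint $R$ takes fixed points. A pushout over $La$ identifies only fixed points, so $R$ preserves it. Theorem D(b) gives the first claim.

Suppose $F\mathrm{Csp}\simeq{}_L\mathrm{Csp}(X)$. After precomposing $L$ with an equivalence, we may assume this is an equivalence over the base of $F$. It induces an equivalence $\int F\simeq X$ on loose hom-categories at $0$. The objects $Ja$ and $La$ are both obtained by restricting the loose identity on $a$ along $0\to a$. So this equivalence carries $J$ to $L$, and hence carries the right adjoint $U$ to $R$.

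Therefore $F(0)$ is equivalent to the category of finite sets with a fixed-point-free involution. In that category no map coequalizes the identity and the swap of a free orbit. So $F(0)$ does not have finite colimits. ∎

This $R$ also fails to preserve the coequalizer in $X$ of those two maps. So the known sufficient condition in the other direction is not necessary either.

### 7.2 Set-valued decorations

If $F:(A,+)\to(\mathbf{Set},\times)$ is lax monoidal, then each $F(m)$ is a monoid and each $F(f)$ is a homomorphism. The decoration on a composite is $F(j)s\cdot F(k)t$, where $j,k$ are the pushout injections.

**Corollary 9.** For such $F$, the double category $F\mathrm{Csp}$ is equivalent to a structured cospan double category if and only if every $F(m)$ is a group. It is equivalent to a standard one if and only if every $F(m)$ is trivial.

*Proof.* Here $U$ is a discrete opfibration, so it is faithful and creates pushouts. Conditions (S1) and (S2) for $\int F$ follow from those for $(A,+)$. The monoids in $\int F$ are the objects $Jp=(p,1)$. By Lemma 5, condition (S3) says that each $(m,s)$ is the decorated apex of a loose equivalence in $F\mathrm{Csp}$.

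If $s$ is invertible, the identity cospan on $m$ decorated by $s$ is such an equivalence.

Conversely, suppose that
$$M=(p\xrightarrow{i}m\leftarrow q,\ s)\quad\text{has an inverse}\quad N=(q\xrightarrow{i'}n\leftarrow p,\ t).$$
Since $NM\cong1$, the map $i'$ is split monic. Hence so is its pushout $j:m\to m+_qn$. Since $MN\cong1$, the map $j\circ i$ is invertible and $F(j)s\cdot F(k)t=1$. So $j$ is invertible and $s$ has a right inverse. A monoid in which every element has a right inverse is a group. Theorem B gives the first claim.

In the standard case, $I$ must be initial in $\int F$, as in the proof of Theorem D(a). This forces each $F(m)$ to be trivial. Conversely, trivial $F$ gives $\mathrm{Csp}(A)$, which is standard. ∎

For example, decorate a finite set $S$ by the infinitesimal stochastic matrices on $S$, with $F(f)H=f_*Hf^*$ and with direct sum as laxator. Here $f_*$ and $f^*$ are pushforward and pullback of real-valued functions, as in [C, Chapter 6]. These matrices do not form a group under addition when $|S|\ge2$. So this double category is not equivalent to ${}_L\mathrm{Csp}(X)$ for any $L$ and $X$.

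### 7.3 Open dynamical systems are structured cospans

Regard a functor $G:A\to\mathbf{Ab}$ as a symmetric lax monoidal functor to $\mathbf{Set}$, with laxator $(v,w)\mapsto G(\iota_1)v+G(\iota_2)w$. Open dynamical systems [BP, BCV] are the case in which $A=\mathrm{FinSet}$, the group $G(S)$ consists of the algebraic (or smooth) vector fields on $\mathbb R^S$, and $G(f)v=f_*\circ v\circ f^*$.

By Corollary 9 they do not form a standard structured cospan double category, but they do form a structured one. Here is an explicit presentation.

Abbreviate $G(f)v$ to $fv$. Let $X$ have the same objects as $A$. A morphism $a\to b$ of $X$ is a pair $(f,v)$ with $f:a\to b$ and $v\in G(b)$. Define
$$(g,w)\circ(f,v)=(g\circ f,\ w+gv),\qquad Lf=(f,0),$$
$$(f,v)\otimes(f',v')=(f+f',\ \iota_1v+\iota_2v').$$
Then $X$ is symmetric monoidal, with the images under $L$ of the structure maps of $(A,+)$. The functor $L$ is strict symmetric monoidal.

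**Proposition 10.** The category $X$ has pushouts, and $\otimes$ makes ${}_L\mathrm{Csp}(X)$ symmetric monoidal. There is a symmetric monoidal equivalence ${}_L\mathrm{Csp}(X)\simeq G\mathrm{Csp}$.

*Proof.* Take $(o,w):b\to m$ and $(i',v'):b\to n$. Let $j,k$ be the injections into the pushout $m+_bn$ in $A$. Then $(j,kv')$ and $(k,jw)$ form a cocone in $X$.

Let $(f,s),(g,s')$ be any cocone, so that $f\circ o=g\circ i'$ and $s+fw=s'+gv'$. A factorization $(h,t)$ must have $h=[f,g]$, $t+gv'=s$ and $t+fw=s'$. These equations have exactly one solution. So $X$ has pushouts.

The projection $X\to A$ preserves pushouts and reflects isomorphisms, so it reflects pushouts. Hence $\otimes:X\times X\to X$ preserves pushouts. Forming cospans is a product-preserving 2-functor on categories with pushouts and pushout-preserving functors. So $\mathrm{Csp}(X)$ is a symmetric monoidal double category. Replacing the feet along a strong symmetric monoidal functor preserves this structure [C, Theorem 3.1.2], so ${}_L\mathrm{Csp}(X)$ is symmetric monoidal.

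Define $\Phi$ to be the identity on $A$, and on loose arrows put
$$\Phi\bigl(a\xrightarrow{(i,v)}m\xleftarrow{(o,w)}b\bigr)=\bigl(a\xrightarrow{i}m\xleftarrow{o}b,\ \ v-w\bigr).$$
This is surjective on loose arrows.

A cell from a cospan with labels $(v,w)$ to one with labels $(v',w')$ consists of a map of cospans in $A$, with apex map $h$, and an element $t$ such that $t+hv=v'$ and $t+hw=w'$. Such a $t$ exists exactly when $h(v-w)=v'-w'$, and it is then unique. So $(h,t)\mapsto h$ defines $\Phi$ on cells, bijectively for each boundary.

The composite of cospans with labels $(v,w)$ and $(v',w')$ has labels $(kv'+jv,\ jw+kw')$. Their difference is
$$j(v-w)+k(v'-w'),$$
which is the composite decoration. Identities and tensor products are preserved by their defining formulas.

Finally, a cell of $G\mathrm{Csp}$ with given boundary is determined by its image in $\mathrm{Csp}(A)$. The structure cells on both sides lie over those of $\mathrm{Csp}(A)$, so $\Phi$ preserves them. Hence $\Phi$ is a symmetric monoidal equivalence. ∎
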